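\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CCdeg}{{\rm CCdeg}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\Id}{{\rm Id}}

\title{\bf The Optimal Order of the\\ Coupled Cluster Degree Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
Faulstich, Sturmfels and Sverrisd\'ottir bounded the number of solutions to the
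coupled cluster equations on a truncation variety $V_\sigma$ by
$(\dim V_\sigma+1)\deg V_\sigma$. We determine the correct order of the first factor,
for every number $d$ of electrons and every truncation $\sigma$, as the number $n$
of orbitals grows. It is $n^{k-j}$, where $k$ is the top level in $\sigma$ and $j$ is the
largest level in $\sigma\cup\{0\}$ with $j+k\le d$. In particular, for CCD and CCSD with
$d\geq 4$, the CC degree and the degree agree up to a factor bounded independently of $n$.
Our upper bounds are explicit, and they also give savings when $d$ grows with $n$.
\end{abstract}

\section{Introduction}

Coupled cluster (CC) theory replaces the Schr\"odinger equation for $d$ electrons in
$n\geq 2d$ spin-orbitals by a polynomial system. The system depends on a non-empty proper
subset $\sigma$ of $[d]=\{1,\ldots,d\}$, which lists the excitation levels that are kept.
The sets $\{1\}$, $\{2\}$, $\{1,2\}$ and $\{1,2,3\}$ give the models CCS, CCD, CCSD and CCSDT.
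Following work of Faulstich and Oster \cite{FO}, this system was recast by
Faulstich, Sturmfels and Sverrisd\'ottir \cite{FSS} as an eigenvalue problem on a
projective variety $V_\sigma$. Its number of solutions for a generic Hamiltonian
is the {\em CC degree}. Their general bound \cite[Theorem 5.2]{FSS} states that
\begin{equation}
\label{eq:old}
\CCdeg_{d,n}(\sigma)\,\,\le\,\,(N+1)\deg(V_\sigma), \qquad \hbox{where } N=\dim(V_\sigma).
\end{equation}

More is known for particular truncations. Borovik, Sturmfels and Sverrisd\'ottir \cite{BSS}
identified the CC degree of the Grassmannian $V_{\{1\}}$ with the total degree of a graph,
and they evaluated it for $d=2$. Feigin \cite{Fei} and Feigin and Makhlin \cite{FM}
described the coordinate ring of that graph by polytopes. Sverrisd\'ottir \cite{Sve}
extended the graph description to further truncations, including CCD.
Faulstich, Galgano, Neuhaus and Portakal \cite{FGNP} conjectured a formula for CCD with
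$d=4$ and $n\le 12$. For arbitrary $\sigma$, the inequality (\ref{eq:old}) has remained the
standard estimate; see \cite{FGNP, SF}.

The factor $N+1$ in (\ref{eq:old}) has order $n^{k}$, where $k=\max\sigma$.
This article finds the factor that should stand in its place.

\begin{theorem} \label{thm:main}
Let $k=\max\sigma$, and let $j$ be the largest element of $\sigma\cup\{0\}$ with $j+k\le d$.
There are constants $c,C>0$, depending only on $d$, such that for all $n\geq 2d$,
\begin{equation}
\label{eq:main}
c\,n^{k-j}\deg(V_\sigma)\,\,\le\,\,\CCdeg_{d,n}(\sigma)\,\,\le\,\,C\,n^{k-j}\deg(V_\sigma).
\end{equation}
The upper bound also holds for the number of isolated solutions for any Hamiltonian.
\end{theorem}

If $d\geq 2k$ then $j=k$, and the factor $N+1$ is replaced by a constant.
For CCSD with four electrons, the constant $240$ works. For the standard hierarchy
$\sigma=[k]$, the exponent in (\ref{eq:main}) is $\max(0,2k-d)$. The bound
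(\ref{eq:old}) has the correct order precisely when $\min\sigma+\max\sigma>d$.

The paper is structured as follows. Section \ref{sec2} writes the CC degree as a sum of
intersection numbers. In Section \ref{sec3} we prove the upper bound, in an explicit form
(Theorem \ref{thm:upper}). The idea is that $V_\sigma$ is stable under a large additive
group, and this restricts the monomials in its Chow form. For ${\rm Gr}(2,n)$, the resulting
bound exceeds the CC degree by exactly one. Section \ref{sec4} proves the lower bound.
It is needed only for $d<2k$, where $V_\sigma$ is a scroll.
Section \ref{sec5} lets $d$ vary. For all $d\geq 2k$, we show that the right-hand side
of (\ref{eq:old}) can be multiplied by $12k^2/\sqrt n$.

\section{Projective Degrees}
\label{sec2}

Set $m=n-d$. Inside the ordinary tensor product of algebras
$\wedge\CC^d\otimes\wedge\CC^m$, we consider the commutative graded subalgebra
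$$ A\,=\,\bigoplus_{\ell=0}^d A_\ell,\qquad A_\ell\,=\,\wedge_\ell\CC^d\otimes\wedge_\ell\CC^m,
\qquad a_\ell\,=\,\dim A_\ell\,=\,\binom d\ell\binom m\ell .$$
The standard basis vectors of $A_\ell$ are called {\em monomials} of {\em level} $\ell$.
The excitation operators of level one commute, and their products are alternating in the
occupied indices and in the virtual indices. So they generate a copy of $A$.
Applying them to the reference state identifies $A$ with the space $\wedge_d\CC^n$
of quantum states. This matches the standard bases up to signs, and signs affect neither
degrees nor CC degrees.

In this notation, the exponential parametrization of \cite{FSS} is the exponential of the
algebra $A$. Put $A_\sigma=\bigoplus_{\ell\in\sigma}A_\ell$ and $N=\dim A_\sigma$.
The {\em truncation variety} $V_\sigma\subset\PP(A)$ is the closure of
$$ U\,=\,\{\,\exp(t)\,:\,t\in A_\sigma\}\,=\,V_\sigma\cap\{\psi_0\neq 0\}. $$
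Here $\psi_\ell$ denotes the component of $\psi$ in $A_\ell$.
Let $P:A\to A_0\oplus A_\sigma=\CC^{N+1}$ be the coordinate projection.
Given a symmetric matrix $H$, the {\em CC equations} are
\begin{equation}
\label{eq:CC}
PH\psi\,=\,\lambda\,P\psi, \qquad \psi\in U,\,\,\lambda\in\CC .
\end{equation}

For $\ell\in\sigma$, the component $\exp(t)_\ell$ equals $t_\ell$ plus a polynomial in
lower levels. Hence $P$ maps $U$ isomorphically onto the chart $\CC^N\subset\PP^N$.
Resolving the closure of the graph gives a smooth projective variety
$\Gamma\supset U$ with morphisms to $V_\sigma$ and $\PP^N$ that are isomorphisms over
these charts. Let $\xi$ and $\tau$ be the pullbacks of the hyperplane classes of $\PP(A)$ and
$\PP^N$. The {\em projective degrees} are
$$ g_i\,=\,\xi^i\,\tau^{N-i}\qquad\hbox{for}\,\,\, i=0,1,\ldots,N. $$

The next lemma is a variant of the graph description in \cite[Theorem 1]{BSS} and
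\cite{Sve}, with the linear projection $P$ in place of the parametrization.
We include the standard argument.

\begin{lemma} \label{lem:sum}
We have $1=g_0\le g_1\le\cdots\le g_N=\deg(V_\sigma)$ and
$$ \CCdeg_{d,n}(\sigma)\,=\,g_0+g_1+\cdots+g_N. $$
The same sum counts the solutions to (\ref{eq:CC}) when $PH$ is replaced by a generic
linear map $A\to\CC^{N+1}$. It bounds the number of isolated solutions for every $H$.
\end{lemma}

\begin{proof}
The bundle $\mathcal Q=\cO^{N+1}/\cO(-\tau)$ on $\Gamma$ has rank $N$, and
$c_i(\mathcal Q)=\tau^i$. A linear map $M:A\to\CC^{N+1}$ gives a section of
$\mathcal Q\otimes\cO(\xi)$. Its zeros in $U$ are the points with $M\psi\in\CC\cdot P\psi$.
For fixed $\psi\ne0$, every vector in $A$ equals $H\psi$ for some symmetric $H$.
So the sections with $M=PH$ already generate this bundle. By Bertini's Theorem, a generic
section from either family has only simple zeros, all in $U$. Their number is
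$c_N(\mathcal Q\otimes\cO(\xi))=\sum_i g_i$. Isolated zeros of any section
persist under perturbation, and this gives the last assertion.

For a prime divisor $D\subset\Gamma\backslash U$, let $\mu_D$ and $\nu_D$ be the largest pole
orders along $D$ among the coordinates of $\psi=\exp(t)$ and of $P\psi$, respectively.
The hyperplanes $\{\psi_0=0\}$ give $\xi=\sum\mu_D[D]$ and $\tau=\sum\nu_D[D]$. Therefore
\begin{equation}
\label{eq:boundary}
g_{i+1}\,=\,\sum_D\mu_D\,\bigl(D\cdot\xi^i\tau^{N-1-i}\bigr)
\quad\hbox{and}\quad
g_{i}\,=\,\sum_D\nu_D\,\bigl(D\cdot\xi^i\tau^{N-1-i}\bigr).
\end{equation}
The numbers in parentheses are non-negative, and $\mu_D\geq\nu_D$. Hence $g_i\le g_{i+1}$.
The values of $g_0$ and $g_N$ follow because both morphisms are birational.
\end{proof}

In particular, $\deg(V_\sigma)\le\CCdeg_{d,n}(\sigma)\le N\deg(V_\sigma)+1$.
So (\ref{eq:old}) is strict for all nonlinear $V_\sigma$, as was expected in \cite{FSS}.
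Our task is to decide how many of the $g_i$ are comparable to $g_N$.

\section{Chow Forms}
\label{sec3}

Fix a level $i\in\sigma$ with $i+k\le d$. We give the level $\ell$ the {\em weight}
$$ w(\ell)\,=\,\lfloor (d-\ell)/i\rfloor .$$
Note that $w(k)\geq1$. We average the weight over each residue class modulo $i$, and we
record the largest average:
$$ \overline w(\ell)\,=\,\frac{\sum_{\ell'\equiv\ell}\,a_{\ell'}\,w(\ell')}{\sum_{\ell'\equiv\ell}\,a_{\ell'}},
\qquad\quad \theta_i\,=\,\max_{\ell}\,\overline w(\ell). $$
The sums run over all $\ell'\in\{0,\ldots,d\}$ that are congruent to $\ell$ modulo $i$.

\begin{theorem} \label{thm:upper}
For all $n\geq 2d$ and all $i\in\sigma$ with $i+k\le d$, we have
\begin{equation}
\label{eq:upper}
\CCdeg_{d,n}(\sigma)\,\,\le\,\,\frac{\theta_i}{\lfloor (d-k)/i\rfloor}\,(N+1)\deg(V_\sigma).
\end{equation}
Moreover, $\theta_1=d^2/n$, and $\theta_i\le\min(\kappa,\,\kappa^i/i!)$ where $\kappa=d^2/(n-2d+1)$.
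\end{theorem}

For fixed $d$ we have $N=O(n^k)$ and $\kappa=O(1/n)$. So the choice $i=j$ yields the upper
bound in Theorem \ref{thm:main} when $j>0$. For $j=0$, that bound is (\ref{eq:old}).
We look at two examples before the proof.

\begin{example}[$\sigma=\{1\}$]
For $d=2$, the right-hand side of (\ref{eq:upper}) is $\frac4n\binom{2n-3}{n-1}$.
By \cite[Theorem 2]{BSS}, the CC degree is this number minus one.
The following table compares both bounds with CC degrees that were computed in \cite{FSS}:
$$ \begin{matrix}
(d,n) && (2,9) & (3,6) & (3,8) & (4,8) \\
\hbox{bound (\ref{eq:old})} && 6435 & 420 & 96096 & 408408 \\
\hbox{bound (\ref{eq:upper})} && 2860 & 315 & 54054 & 272272 \\
\CCdeg_{d,n} && 2859 & 250 & 38610 & 154441
\end{matrix} $$
\end{example}

\begin{example}[$d=4$, $\sigma=\{1,2\}$]
Here $N+1=3m^2+m+1$. For $i=2$, the two averages are
$$ \overline w(0)\,=\,\frac{2+3m(m-1)}{1+3m(m-1)+\binom m4}
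\qquad\hbox{and}\qquad \overline w(1)\,=\,\frac{6}{m^2-3m+8}. $$
Both are at most $240/(N+1)$. After clearing denominators, this says that
$m^2(m-27)^2+95m^2-779m+238$ and $37m^2-121m+319$ are non-negative, which is true for $m\geq4$. Thus
$$ \CCdeg_{4,n}(\{1,2\})\,\le\,240\,\deg(V_{\{1,2\}})\qquad\hbox{for all}\,\,\, n\geq8 .$$
With $m=100$ virtual orbitals, the factor in (\ref{eq:old}) is $30101$.
\end{example}

The {\em Chow form} of $V_\sigma$ is the irreducible polynomial $F$ on
${\rm Hom}(A,\CC^{N+1})$ which vanishes at $M$ if and only if $\PP(\ker M)$ meets $V_\sigma$.
It is homogeneous of degree $\deg(V_\sigma)$ in each row of $M$; see
\cite[Section 3.2]{GKZ}. Its total degree is therefore
$$ \Delta\,=\,(N+1)\deg(V_\sigma). $$
Each entry of $M$ inherits a level and a weight from its column. Let $\omega(F)$ be the
largest weight of any term of $F$. This is a Chow weight in the sense of Mumford \cite{Mum}.

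\begin{lemma} \label{lem:pencil}
We have $\,w(k)\cdot\CCdeg_{d,n}(\sigma)\le\omega(F)$.
\end{lemma}

\begin{proof}
Take a generic $M$. By Lemma \ref{lem:sum}, the CC degree counts the pairs
$(\psi,\lambda)\in U\times\CC$ with $(M-\lambda P)\psi=0$. Each such $\lambda$ is a root of the
non-zero polynomial $F(M-\lambda P)$. The matrices whose kernel contains two distinct points of
$V_\sigma$ form a set of codimension at least $2(N+1)-2N=2$. A generic line with direction $P$
misses this set. So distinct solutions give distinct roots, and the CC degree is at most the degree of
$F(M-\lambda P)$ in $\lambda$. The unknown $\lambda$ occurs only in columns of level at most $k$.
These have weight at least $w(k)$, and all weights are non-negative.
\end{proof}

The key step is the following estimate. The commutator inequality in its proof is familiar from
the theory of moment maps \cite{KN}. We apply it with an inner product that is tailored to $w$.

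\begin{proposition} \label{prop:weight}
We have $\,\omega(F)\le\theta_i\,\Delta$.
\end{proposition}

\begin{proof}
We regard $F$ as an element of ${\rm Sym}^\Delta(A^{\oplus(N+1)})$. An endomorphism $X$ of $A$
acts on this space as a derivation $\widehat X$. The map $X\mapsto\widehat X$ preserves commutators.
It also preserves adjoints, for any Hermitian inner product on $A$ and the induced one on symmetric tensors.

Let $X$ be multiplication by a monomial of level $i$. Since $i\in\sigma$, the unipotent
group $\{\exp(sX):s\in\CC\}$ preserves $V_\sigma$. It therefore fixes $F$, and so $\widehat XF=0$.
Since $w(\ell+i)=w(\ell)-1$, the derivation $\widehat X$ is homogeneous for the grading by weight.
Let $F_0\neq0$ be the part of $F$ of weight $\omega(F)$. Then $\widehat XF_0=0$. Put
$K=\sum_X(X^*X-XX^*)$, where the sum is over all monomials of level $i$. For every inner product on $A$, we get
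\begin{equation}
\label{eq:moment}
\langle F_0,\widehat KF_0\rangle\,\,=\,\,-\sum_X\|\widehat X^*F_0\|^2\,\,\le\,\,0 .
\end{equation}

We take the monomials to be orthogonal, with a squared norm $c_\ell>0$ that depends only on the level.
A monomial of level $\ell$ has a non-zero product with $u_\ell=\binom{d-\ell}i\binom{m-\ell}i$
monomials of level $i$, and it is divisible by $v_\ell=\binom\ell i^2$ of them.
Double counting gives $a_\ell u_\ell=a_{\ell+i}v_{\ell+i}$. The operators $X^*X$ and $XX^*$ are
diagonal, and $K$ acts on $A_\ell$ by the scalar
$$ u_\ell\,\frac{c_{\ell+i}}{c_\ell}-v_\ell\,\frac{c_\ell}{c_{\ell-i}}
\,\,=\,\,\frac{f_\ell-f_{\ell-i}}{a_\ell},
\qquad\hbox{where}\quad f_\ell\,=\,a_\ell\,u_\ell\,\frac{c_{\ell+i}}{c_\ell}. $$
Here terms with an index outside $\{0,\ldots,d\}$ are zero. For $0\le\ell\le d-i$ we have
$u_\ell>0$, so these $f_\ell$ can be given arbitrary positive values by choosing the $c_\ell$. We choose
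$$ f_\ell\,\,=\sum_{\ell'\le\ell,\,\,\ell'\equiv\ell}a_{\ell'}\bigl(w(\ell')-\overline w(\ell)\bigr). $$
For $\ell>d-i$ the sum runs over a full residue class, so it is zero, as required.
For $\ell\le d-i$ it is positive, because $w$ strictly decreases along the class.

With this choice, $K$ acts on $A_\ell$ by $w(\ell)-\overline w(\ell)\geq w(\ell)-\theta_i$.
The terms of $F_0$ are thus pairwise orthogonal eigenvectors of $\widehat K$, with eigenvalues at least
$\omega(F)-\theta_i\Delta$. By (\ref{eq:moment}), this number is not positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Lemma \ref{lem:pencil} and Proposition \ref{prop:weight} give (\ref{eq:upper}).
The number $\theta_1$ is the mean of $|I\cap[d]|$ over all $d$-subsets $I$ of $[n]$, and this is $d^2/n$.
For $\ell<d$ we have
\begin{equation}
\label{eq:ratio}
(d-\ell)\,a_\ell\,=\,\frac{(\ell+1)^2}{m-\ell}\,a_{\ell+1}\,\le\,\kappa\,a_{\ell+1}.
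\end{equation}
If $w(\ell)\geq1$ then $d-\ell-s\geq(i-s)\,w(\ell)$ for $0\le s<i$. Using (\ref{eq:ratio})
$i$ times, we find $i!\,w(\ell)^i a_\ell\le\kappa^i a_{\ell+i}$.
So the average of $w^i$ over any residue class is at most $\kappa^i/i!$.
Now $w\le w^i$ gives $\theta_i\le\kappa^i/i!$, and Jensen's inequality gives $\theta_i\le\kappa$.
\end{proof}

\section{Scrolls}
\label{sec4}

We next prove the lower bound in Theorem \ref{thm:main}. For $d\geq2k$ it follows from
Lemma \ref{lem:sum}, so we assume $d<2k$ in this section. We set
$$ Y\,=\bigoplus_{\ell\in\sigma\backslash\{k\}}\!A_\ell,\qquad q\,=\,\dim Y\,=\,N-a_k,
\qquad b\,=\!\sum_{\ell\in\sigma,\,\ell\le d-k}\!a_\ell . $$
For fixed $d$, the number $a_k$ has order $m^k$, while $q=O(m^{k-1})$ and $b=O(m^j)$, with $j<k$.
Since $A_k\cdot A_k=0$, we have $\exp(y+t_k)=\exp(y)(1+t_k)$ for $y\in Y$ and $t_k\in A_k$.
Hence $V_\sigma$ is swept out by the linear spaces
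$$ E_y\,=\,\exp(y)\cdot(A_0\oplus A_k). $$
The coordinates of levels $0$ and $k$ form a coordinate system on $E_y$. We list those of level $k$
as $z_1,\ldots,z_{a_k}$, and we let $E_{i,y}\subseteq E_y$ be the subspace $\{z_1=\cdots=z_i=0\}$.

The motion of $\exp(y)A_k$ is governed by a much smaller space. Consider the $A$-module
$$ B\,=\,\bigoplus_{\ell=0}^{d-k}B_\ell,\qquad B_\ell\,=\,\wedge_{k+\ell}\CC^d\otimes\wedge_\ell\CC^m, $$
and its subspace $S_y=\exp(y)B_0$. The dimension $R=\binom dk$ of $S_y$ does not depend on $m$.
Levels above $d-k$ annihilate $B$, so $S_y$ depends only on $b$ of the coordinates of $y$.

Choose a smooth projective variety $\overline Y\supseteq Y$ on which the maps $y\mapsto E_{i,y}$
and $y\mapsto S_y$ extend to morphisms into Grassmannians. We obtain subbundles
$E_i\subset A\otimes\cO$ and $S\subset B\otimes\cO$. Let $Z_i$ be the bundle of lines in $E_i$.
It has dimension $N-i$, and $Z_0\to V_\sigma$ is birational. We again write $\xi$ for the pullback
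of the hyperplane class of $\PP(A)$. The class $\eta=c_1(S^*)$ is base point free, and we define
$$ \delta\,=\,\eta\,\xi^{N-1}\cdot[Z_0]\,\geq\,0. $$

\begin{proposition} \label{prop:slices}
We have $\,g_{N-i}\geq\deg(V_\sigma)-i\,\delta\,$ for $0\le i\le a_k$.
\end{proposition}

\begin{proof}
The bundle $Z_i$ maps birationally onto the closure of $U\cap\{z_1=\cdots=z_i=0\}$.
Cutting this with $N-i$ generic hyperplanes gives $\xi^{N-i}\cdot[Z_i]$ points of $U$.
These are isolated points in an intersection on $\Gamma$ of $i$ divisors of class $\tau$ and
$N-i$ divisors of class $\xi$. Both classes are base point free, so
\begin{equation}
\label{eq:slice}
g_{N-i}\,\geq\,\xi^{N-i}\cdot[Z_i].
\end{equation}

For $i<a_k$, the coordinate $z_{i+1}$ induces a map of line bundles $E_i/E_{i+1}\to\cO$
which is invertible over $Y$. Let $D_i$ be its zero divisor on $\overline Y$.
On $Z_i$, the section $z_{i+1}$ is the composition $\cO(-\xi)\to E_i/E_{i+1}\to\cO$. Hence
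\begin{equation}
\label{eq:split}
\xi\cdot[Z_i]\,=\,[Z_{i+1}]+D_i\cdot[Z_i].
\end{equation}
Let $D$ be the zero divisor of the determinant of the projection $S\to B_0\otimes\cO$.
Its class is $\eta$. Over $Y$, the inverse of this projection is $u\mapsto\exp(y)u$.
By Cramer's Rule, the poles of $\exp(y)u$ are bounded by $D$. The monomial $e\in A_k$ dual to
$z_{i+1}$ has the form $u\cdot(1\otimes f)$ with $u\in B_0$. So $\exp(y)e$ is a rational section
of $E_i$ with poles bounded by $D$, and $z_{i+1}$ sends it to $1$. This shows that $D-D_i$ is effective.
From (\ref{eq:split}) we now get
$$ \xi^{N-i}\cdot[Z_i]-\xi^{N-i-1}\cdot[Z_{i+1}]\,\,\le\,\,\eta\,\xi^{N-i-1}\cdot[Z_i]. $$
The right-hand side is non-increasing in $i$, again by (\ref{eq:split}), since $\xi$ and $\eta$ are
nef. It is therefore at most $\delta$. We sum these inequalities and apply (\ref{eq:slice}).
\end{proof}

If $j=0$ then $S_y$ is constant and $\delta=0$. For $j>0$ we shall prove that $\delta$ is small.
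In the rest of this section, $c$ and $C$ are positive constants that depend only on $d$ and may change
from line to line. We assume that $m$ is large in terms of $d$.

\begin{proposition} \label{prop:delta}
If $j>0$ then $\,\delta\le C\,m^{j-k}\deg(V_\sigma)$.
\end{proposition}

We write $\delta$ and $\deg(V_\sigma)$ as integrals over $Y$ and compare the integrands.
From now on, all standard bases are orthonormal. We write $\Pi_W$ for the orthogonal projection onto
a subspace $W$, and $\|\cdot\|$ and $\|\cdot\|_\HS$ for the operator norm and the Hilbert--Schmidt norm.
For $y\in Y$ and $v\in E_y$, we define two positive semidefinite Hermitian forms in $x\in Y$:
$$ G_{y,v}(x)\,=\,\|\Pi_{E_y^\perp}(xv)\|^2
\qquad\hbox{and}\qquad
\Omega_y(x)\,=\,\sum_{p=1}^R\|\Pi_{S_y^\perp}(xs_p)\|^2. $$
Here $s_1,\ldots,s_R$ is an orthonormal basis of $S_y$. We identify these forms with $q\times q$
matrices. The rank of $\Omega_y$ is at most $b$. Let $\EE$ be the expectation over a standard complex
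Gaussian vector $v\in E_y$, normalized by $\EE\|v\|^2=\dim E_y$. The next lemma is an instance of the
known description of Segre forms by fiber integrals; see \cite[Section 2]{Div} and \cite[Section 3]{KS}.

\begin{lemma} \label{lem:integrals}
With $dy$ the Lebesgue measure and ${\rm adj}$ the adjugate matrix,
$$ \deg(V_\sigma)\,=\,\frac1{\pi^q}\int_Y\EE\det(G_{y,v})\,dy
\qquad\hbox{and}\qquad
\delta\,=\,\frac1{\pi^q}\int_Y\EE\,{\rm tr}\bigl({\rm adj}(G_{y,v})\,\Omega_y\bigr)\,dy .$$
\end{lemma}

\begin{proof}
We represent $\xi$ and $\eta$ by pullbacks of Fubini--Study forms. The derivative of $y\mapsto S_y$
in the direction $x$ is multiplication by $x$ modulo $S_y$. So $\eta$ is given by the Hermitian
form $\Omega_y$. At a point $(y,[v])$ of $Z_0$, the directions along the fiber map onto
$E_y\cap v^\perp$. A direction $x\in Y$ has a unique lift whose image is orthogonal to $E_y$,
and that image is $\Pi_{E_y^\perp}(xv)$. So $\xi$ is given by the orthogonal sum of the
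Fubini--Study form of the fiber $\PP^{a_k}$ and the form $G_{y,v}/\|v\|^2$.

We expand $\xi^N$ and $\eta\,\xi^{N-1}$ and integrate over the fiber, which has volume one.
The results are $\pi^{-q}dy$ times the averages, over unit vectors $v\in E_y$, of
$$ \frac{N!}{a_k!}\,\det(G_{y,v})\qquad\hbox{and}\qquad
\frac{(N-1)!}{a_k!}\,{\rm tr}\bigl({\rm adj}(G_{y,v})\,\Omega_y\bigr). $$
These are homogeneous in $v$ of degrees $2q$ and $2q-2$. For Gaussian $v$ we have
$\EE\|v\|^{2s}=(a_k+s)!/a_k!$. Since $N=a_k+q$, the two formulas follow.
\end{proof}

When there are many orbitals, two wedge factors rarely share an index. We need this in the following form.
For $s\in B$, let $L_s:\wedge_k\CC^m\to A$ be the map $f\mapsto s\cdot(1\otimes f)$.

\begin{lemma} \label{lem:wedge}
For all $s,s'\in B$ we have $\|L_s\|\le C\|s\|$ and
$$ \|L_s^*L_{s'}-\langle s,s'\rangle\,\Id\|_\HS^2\,\le\,C\,m^{k-1}\|s\|^2\|s'\|^2. $$
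\end{lemma}

\begin{proof}
By polarization we may take $s=s'$. The components of $s$ along the standard basis of $\wedge\CC^d$
give maps with orthogonal images. So we may assume that $s\in\wedge_\ell\CC^m$ and $L_sf=s\wedge f$.
We embed the exterior powers isometrically in the tensor powers. Then $s\wedge f$ is
$\binom{k+\ell}k^{1/2}$ times the orthogonal projection of $s\otimes f$ onto the alternating tensors.
This bounds $\|L_s\|$, and it gives
$$ \langle f',L_s^*L_sf\rangle\,\,=\,\,\frac1{k!\,\ell!}\sum_{\rho}\,{\rm sign}(\rho)\,
\langle s\otimes f',\,\rho(s\otimes f)\rangle, $$
where $\rho$ runs over the permutations of the $k+\ell$ factors. The $k!\,\ell!$ permutations that
preserve the two blocks contribute $\|s\|^2\langle f',f\rangle$ in total.
Any other permutation exchanges $h\geq1$ factors between the blocks. Up to reordering factors, its term is
the compression of an operator $T\otimes\Id^{\otimes(k-h)}$ on $(\CC^m)^{\otimes k}$, where $T$ is a
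contraction of $s$ with $\overline s$ along $\ell-h$ indices. By Cauchy--Schwarz, $\|T\|_\HS\le\|s\|^2$.
So the squared Hilbert--Schmidt norm of this term is at most $m^{k-h}\|s\|^4$.
\end{proof}

It is important that the constants in the next lemma do not depend on $y$.

\begin{lemma} \label{lem:curvature}
For every $y\in Y$, with probability at least $1-e^{-cm^k}$ over $v\in E_y$, we have
\begin{equation}
\label{eq:good}
G_{y,v}(x)\,\geq\,c\,m^k\,\Omega_y(x)\qquad\hbox{for all}\,\,\,x\in Y.
\end{equation}
\end{lemma}

\begin{proof}
Put $s_p^x=\Pi_{S_y^\perp}(xs_p)$. On the space $\cD=(\wedge_k\CC^m)^R$, of dimension $a_k$, we define
$$ \Phi(f)\,=\,\sum_{p=1}^R L_{s_p}f_p\qquad\hbox{and}\qquad\Psi_x(f)\,=\,\sum_{p=1}^R L_{s_p^x}f_p. $$
The image of $\Phi$ is $\exp(y)A_k\subset E_y$, and it contains $x\Phi(f)-\Psi_x(f)$ for all $f$.
Lemma \ref{lem:wedge} gives $\|\Phi\|\le C$ and $\|\Psi_x\|^2\le C\,\Omega_y(x)$.
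The vectors $s_p^x$ are orthogonal to $S_y$. For $\Omega_y(x)=1$, the same lemma thus gives
\begin{equation}
\label{eq:HS}
\|\Phi^*\Phi-\Id\|_\HS^2\le Cm^{k-1},\qquad\|\Phi^*\Psi_x\|_\HS^2\le Cm^{k-1},
\qquad\|\Psi_x\|_\HS^2\geq c\,m^k.
\end{equation}
For the third inequality, note that ${\rm tr}(L_s^*L_s)$ differs from $\binom mk\|s\|^2$ by at most
$Cm^{k-1/2}\|s\|^2$.

Let $\cD'\subseteq\cD$ be spanned by the eigenvectors of $\Phi^*\Phi$ with eigenvalue at least $1/2$.
By (\ref{eq:HS}), its codimension is at most $Cm^{k-1}$. Put $E'=\Phi(\cD')$. Expanding in these
eigenvectors shows that $\|\Pi_{E'}u\|^2\le2\|\Phi^*u\|^2$ for all $u\in A$.
We write $v=v'+v''$ with $v'\in E'$ and $v''\perp E'$, and we condition on $v''$.
The vector $v'$ remains a standard Gaussian in $E'$. The space $W=E_y+Yv''$ is an orthogonal sum
$E'\oplus W'$ with $\dim W'\le Cm^{k-1}$. Consider the maps
$$ T_x\,=\,\Pi_{W^\perp}\circ\Psi_x\circ(\Phi|_{\cD'})^{-1}\,:\,\,E'\to A. $$
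They depend linearly on $x$, and they satisfy
\begin{equation}
\label{eq:Tx}
\|T_x\|^2\le C\,\Omega_y(x)\qquad\hbox{and}\qquad
G_{y,v}(x)\,\geq\,\|\Pi_{W^\perp}(xv)\|^2\,=\,\|T_xv'\|^2.
\end{equation}
For $\Omega_y(x)=1$ we also have
$$ \|\Phi\|^2\,\|T_x\|_\HS^2\,\geq\,\|\Pi_{W^\perp}\Psi_x|_{\cD'}\|_\HS^2\,\geq\,
\|\Psi_x\|_\HS^2-({\rm codim}\,\cD'+\dim W')\|\Psi_x\|^2-2\|\Phi^*\Psi_x\|_\HS^2 . $$
By (\ref{eq:HS}), this implies $\|T_x\|_\HS^2\geq c\,m^k$.

Fix such an $x$, and set $\mu=\|T_x\|_\HS^2/\|T_x\|^2\geq c\,m^k$. The random variable
$\zeta=\|T_xv'\|^2/\|T_x\|^2$ is a sum of independent exponential variables with means
$\mu_p\in[0,1]$, and $\sum\mu_p=\mu$. Hence $\EE\,e^{-\zeta}=\prod(1+\mu_p)^{-1}\le e^{-\mu/2}$.
By Markov's inequality, $\zeta\geq\mu/4$ with probability at least $1-e^{-\mu/4}$.
So $\|T_xv'\|\geq c_1m^{k/2}$ outside an event of probability $e^{-cm^k}$, for a constant $c_1>0$.

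The unit sphere of $\Omega_y$ in $Y/\ker\Omega_y$ has an $\varepsilon$-net with at most
$(3/\varepsilon)^{2b}$ points. We have $b=o(m^k)$. For fixed $\varepsilon$, the preceding estimate
therefore holds on the whole net, outside an event of probability $e^{-cm^k}$. Furthermore,
$\|v'\|^2\le2a_k$ outside an event of probability $(2/e)^{a_k}$. In that case, by (\ref{eq:Tx}),
moving $x$ a distance $\varepsilon$ changes $\|T_xv'\|$ by at most $C\varepsilon m^{k/2}$.
For a small enough constant $\varepsilon$, we obtain $\|T_xv'\|\geq c_1m^{k/2}/2$ on the whole sphere.
Now (\ref{eq:Tx}) gives (\ref{eq:good}). All bounds are uniform in $v''$, so we can remove the conditioning.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:delta}]
Fix $y$ and put $Q(v)={\rm tr}({\rm adj}(G_{y,v})\,\Omega_y)$. This is a non-negative polynomial
of degree at most $2q$ in the real and imaginary parts of $v$. If (\ref{eq:good}) holds, then
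\begin{equation}
\label{eq:Q}
Q(v)\,\le\,\frac{b}{c\,m^k}\,\det(G_{y,v}).
\end{equation}
Indeed, for invertible $G_{y,v}$, the matrix $G_{y,v}^{-1}\Omega_y$ has rank at most $b$ and eigenvalues in
$[0,1/(cm^k)]$. The singular case follows by adding a small multiple of $\Id$ and passing to the limit.

To handle the event $\mathcal N$ where (\ref{eq:good}) fails, we use Gaussian hypercontractivity
\cite[Chapter 5]{Jan}. It states that a polynomial $f$ of degree at most $s$ in real Gaussian variables
satisfies $\|f\|_{L^4}\le3^{s/2}\|f\|_{L^2}$. Together with H\"older's inequality
$\|f\|_{L^2}\le\|f\|_{L^1}^{1/3}\|f\|_{L^4}^{2/3}$, this gives $\|Q\|_{L^2}\le9^q\,\EE\,Q$.
By Cauchy--Schwarz and Lemma \ref{lem:curvature},
$$ \EE\,(Q\cdot{\bf 1}_{\mathcal N})\,\le\,9^q\,e^{-cm^k/2}\,\EE\,Q\,\le\,\tfrac12\,\EE\,Q, $$
because $q=O(m^{k-1})$. With (\ref{eq:Q}) we conclude that $\EE\,Q\le C\,b\,m^{-k}\,\EE\det(G_{y,v})$.
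We integrate over $Y$, apply Lemma \ref{lem:integrals}, and recall that $b=O(m^j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound was proved in Section \ref{sec3}. By Lemma \ref{lem:sum}, it applies to the isolated
solutions for any $H$. The same lemma gives $\CCdeg_{d,n}(\sigma)\geq\deg(V_\sigma)$.
This is the lower bound when $d\geq2k$, and also when $m$ is bounded in terms of $d$.
In the remaining case we have $\delta\le Cm^{j-k}\deg(V_\sigma)$. By Proposition \ref{prop:slices},
$g_{N-i}\geq\frac12\deg(V_\sigma)$ for all $0\le i\le c\,m^{k-j}$.
Summing these terms in Lemma \ref{lem:sum} completes the proof, since $m\geq n/2$.
\end{proof}

\begin{example}[$d=3$]
The exponents in Theorem \ref{thm:main} for three electrons are as follows:
$$ \begin{matrix}
\sigma && \{1\} & \{2\} & \{3\} & \{1,2\} & \{1,3\} & \{2,3\} \\
\hbox{exponent $k$ in (\ref{eq:old})} && 1 & 2 & 3 & 2 & 3 & 3 \\
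\hbox{true exponent $k-j$} && 0 & 2 & 3 & 1 & 3 & 3
\end{matrix} $$
So the ratio of the CC degree to the degree for CCSD grows linearly in $n$ when $d=3$.
For each $d\geq4$, it is bounded.
\end{example}

\section{Many Electrons}
\label{sec5}

Theorem \ref{thm:upper} is strongest when $n$ is much larger than $d$. We close with a bound
that is effective in the opposite situation, for instance when $n=2d$ and $d$ is large.

\begin{theorem} \label{thm:many}
Let $d\geq2k$ and $r=\binom{d-k}k\binom{m-k}k$. Then
$$ \CCdeg_{d,n}(\sigma)\,\,\le\,\,(N-r+4)\deg(V_\sigma)\,\,\le\,\,\frac{6k^2}d\,N\deg(V_\sigma). $$
\end{theorem}

\begin{proof}
We first show that all fibers of the squaring map $A_k\to A_{2k}$ have dimension at most $a_k-r$.
Order the monomials by giving generic weights to the basis vectors of $\CC^d$ and $\CC^m$.
For $0\ne z\in A_k$, there are $r$ monomials $x\in A_k$ that share no index with the leading
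monomial of $z$. The products $zx$ have distinct leading monomials. So the differential of the
squaring map has rank at least $r$ away from the origin, and the claim follows.

On $U$ we use the coordinates $z=\psi_k$ and $y=(\psi_\ell)_{\ell\in\sigma\backslash\{k\}}\in\CC^q$,
where $q=N-a_k$. The element $\varphi=\exp(t-t_k)$ is a polynomial in $y$.
We have $\psi_k=t_k+\varphi_k$ and $\psi_{2k}=t_k^2/2+t_k\varphi_k+\varphi_{2k}$. Hence
$$ \psi_{2k}\,=\,z^2/2+\chi(y),\qquad\hbox{where}\quad\chi=\varphi_{2k}-\varphi_k^2/2. $$

Let $D$ be a divisor in (\ref{eq:boundary}) with $\mu_D<2\nu_D$. Its image $D'$ in $\PP^N$ lies in the
hyperplane at infinity, which has coordinates $(y:z)$. We claim that $\dim D'\le N-r+1$.
If $z^2$ vanishes on $D'$, this follows from the first paragraph. Otherwise $z^2$ has a pole of
order $2\nu_D$ along $D$, and $\psi_{2k}$ has a smaller pole. Then $\chi$ is not constant, and the rational
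maps $[z^2]$ and $[\chi(y)]$ to $\PP(A_{2k})$ agree on $D$. Let $\Lambda$ be the closure of the image
of $y\mapsto([y],[\chi(y)])$. It has dimension at most $q$. For a general point $(y:z)$ of $D'$, there is
a pair of lines $(l_1,l_2)\in\Lambda$ with $y\in l_1$ and $z^2\in l_2$. So the affine cone over $D'$ has
dimension at most $q+2+(a_k-r)$. This proves the claim.

For $i\le r-3$ we have $N-1-i>N-r+1$. Divisors with $\mu_D<2\nu_D$ then contribute nothing to
(\ref{eq:boundary}), and so $g_{i+1}\geq2g_i$. The terms $g_i$ with $i\le r-3$ therefore sum to at most
$g_N$. There are at most $N-r+3$ other terms, and Lemma \ref{lem:sum} gives the first inequality.

For the second, we write $N-r+4=(a_k-r)+q+4$ and bound each summand by $2k^2N/d$.
A union bound gives $a_k-r\le(k^2/d+k^2/m)\,a_k$. By (\ref{eq:ratio}), we have
$a_\ell/a_{\ell+1}\le4k^2/d^2\le2k/d\le1$ for $\ell<k$, and so $q\le2k^2a_k/d$.
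Finally, $N\geq a_1\geq2d$.
\end{proof}

\begin{corollary} \label{cor:uniform}
For all $d$ and $n$ with $2k\le d\le n/2$, we have
$$ \CCdeg_{d,n}(\sigma)\,\,\le\,\,\frac{12k^2}{\sqrt n}\,(N+1)\deg(V_\sigma). $$
\end{corollary}

\begin{proof}
For $d\geq\sqrt n$ we use Theorem \ref{thm:many}. For $d\le\sqrt n$ we have
$n-2d+1\geq(\sqrt n-1)^2\geq n/4$, and we use Theorem \ref{thm:upper} with $i=k$.
Here $\theta_k\le\kappa\le4d^2/n$ and $\lfloor(d-k)/k\rfloor\geq d/(3k)$.
The quotient of these two numbers is at most $12k/\sqrt n$.
\end{proof}

In summary, Theorem \ref{thm:main} settles the order of $\CCdeg_{d,n}(\sigma)/\deg(V_\sigma)$ for
every $d$ and $\sigma$. Corollary \ref{cor:uniform} shows that, for a fixed model such as CCSD,
this ratio is $o(N)$ no matter how $d\geq2k$ varies with $n$. Two questions are left open.
We have not shown that the ratio divided by $n^{k-j}$ has a limit. We also do not know whether,
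for $d\geq2k$, the constant $C$ in Theorem \ref{thm:main} can be chosen to depend on $k$ alone.

\end{document}
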